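\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\im}{\mathrm{Im}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\vs}{\vskip 0.2cm}
\allowdisplaybreaks

\begin{document}

\title{Multiplicities of the Betti map associated to a normal function over a base of arbitrary dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Ulmer-Urz\'ua and Mok-Ng computed the total Betti multiplicity of a non-torsion section of an elliptic surface. We extend the integral formula of Mok-Ng to admissible normal functions of arbitrary rank and arbitrary negative weight over a curve. In weight $-1$ the resulting estimate is attained for every length of the Hodge filtration. Over a base of any dimension, we prove that the locus where the differential of the Betti map vanishes is algebraic, and we bound its degree, with multiplicities and in each codimension. The bound is explicit. It involves only intersection numbers on the base and the length of the Hodge filtration, and in particular neither the rank nor the height. For an elliptic scheme it controls the singularities of all the torsion hypersurfaces of a section at once.
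\end{abstract}

\section{Introduction}

Let $\mathcal E\to B$ be a non-isotrivial elliptic surface with a non-torsion section $\sigma$. The Betti multiplicity $m_b$ of $\sigma$ at a point $b$ of good reduction is its order of contact with the leaf of the Betti foliation through $\sigma(b)$. Corvaja-Demeio-Masser-Zannier~\cite{CDMZ} and Ulmer-Urz\'ua~\cite{UU1} proved that $m_b=1$ with finitely many exceptions, and the sum of the numbers $m_b-1$ was determined in~\cite{UU2}. When $\mathcal E$ has a classifying map of degree $d$ to a modular curve $X_\Gamma$, Mok-Ng~\cite{MN} obtained the integral formula
\begin{equation}\label{MN}
\sum_{b\in B}(m_b-1)=\sum_{b\in B\setminus S}(r_b-1)+\frac d{2\pi}\int_{X^0_\Gamma}\omega .
\end{equation}
Here $S$ is the set of points over the cusps, $r_b$ is the ramification index and $\omega=-i\partial\bar\partial\log\im\,\tau$. Their proof rests on a first order equation, due to Mok-To~\cite{MT}, for the \textit{verticality} of $\sigma$, and they proposed to apply the method to abelian schemes, including those over higher dimensional modular varieties.

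\vs
The later work of Ulmer-Voloch~\cite{UV} treats positive characteristic and complex Betti leaves, again on elliptic surfaces. For abelian schemes over curves, G.~Gao~\cite{Ga} controls multiple intersections with a divisor up to a small multiple of the height. For normal functions there are algebraicity theorems, due to Brosnan-Pearlstein~\cite{BP} for the zero locus and to Z.~Gao and S.-W.~Zhang~\cite{GZ} for the strata defined by the dimension of the fibers of the Betti map. Our purpose is to count Betti multiplicities for all admissible normal functions, over a base of any dimension.

\vs
Throughout, $X$ is a connected complex projective manifold of dimension $n$, $D$ is a reduced divisor with simple normal crossings, and $X^0=X\setminus D$. When $n=1$ we write $B,S,B^0$ instead, and $g$ for the genus of $B$. Let $\mathbb V$ be a polarized real variation of Hodge structure on $X^0$ of weight $w\le-1$, with quasi-unipotent local monodromy. We denote by $F^p$ its Hodge filtration, by $E^p$ the graded pieces, by $\nabla$ their Hermitian connection and by $\theta$ the Higgs field. The \textit{level} $\ell$ of $\mathbb V$ is the largest difference $p-p'$ with $E^p,E^{p'}\neq0$.

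An admissible normal function $\nu$ of $\mathbb V$ has a locally defined Betti map $\beta$, which is real if $w=-1$ (Section~\ref{betti section}). We call $\nu$ \textit{flat} if $d\beta\equiv0$. Otherwise its \textit{Betti multiplicity} $m_x$ at $x\in X^0$ is the vanishing order of $\beta-\beta(x)$ at $x$. Its \textit{verticality} is the globally defined $(1,0)$-form $\eta=(\partial\beta,\partial\bar\beta)$. Sections of abelian schemes correspond to $w=-1$, $\ell=1$, families of homologically trivial cycles to $w=-1$, and families of higher Chow cycles to $w\le-2$. Our first result is the following.

\begin{theorem}\label{formula}
Let $\nu$ be a non-flat admissible normal function on a curve $B^0=B\setminus S$. Then $m_b=1$ for all but finitely many $b$, and
$$
\sum_{b\in B}(m_b-1)=2g-2+|S|+\frac i{2\pi}\int_{B^0}
\frac{\|\theta_z s\|^2-\|(\nabla_z s)^\perp\|^2-\|(\nabla_{\bar z}s)^\parallel\|^2}{\|s\|^2}\,dz\wedge d\bar z .
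$$
Here $z$ is any local coordinate, $s=\eta(\partial/\partial z)$, and $\parallel$, $\perp$ denote the components along and orthogonal to $s$. The integral converges absolutely.
\end{theorem}

\noindent\textbf{Remark.} For $b\in S$, the number $m_b-1\geq0$ is the exponent of decay of $\|\eta(z\,\partial/\partial z)\|$ at $b$ (Definition~\ref{cusp}).

\vs
Write $\deg F^p$ for the integral over $B^0$ of the first Chern form of the Hodge metric on $F^p$. For unipotent local monodromy this is the degree of the canonical extension. If $w=-1$ and $E^{-1}$ is a line bundle, Theorem~\ref{formula} reads
\begin{equation}\label{rank one}
\sum_{b\in B}(m_b-1)=2g-2+|S|+\deg F^1-\deg F^0,
\end{equation}
and Eq.(\ref{MN}) is a special case (see Section~\ref{total section}). In general we obtain estimates which do not depend on $\nu$.

\begin{corollary}\label{estimates}
In the setting of Theorem~\ref{formula}, put $\chi=2g-2+|S|$.

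\noindent$(1)$ If $w=-1$ and $\ell=2k-1$, then
$$
\sum_{b\in B}(m_b-1)\le\chi+\deg F^1\qquad\text{and}\qquad\sum_{b\in B}(m_b-1)\le\frac{k^2+1}2\,\chi .
$$
For every $k\geq1$, the first inequality is an equality for some normal function of an integral variation of level $2k-1$.

\noindent$(2)$ If $w\le-2$, the sum is at most $\chi+\deg F^1+\deg F^{-1}$, and also at most $\big(1+\frac18(\ell+1)^2\big)\chi$.
\end{corollary}

For example, if the Ceresa normal function of a family of smooth curves over $B^0$ is not flat, then all its non-zero multiples together have at most $\frac52\chi$ multiple zeros, whatever the genus of the fibers.

\vs
Our main result concerns a base of arbitrary dimension. Let
$$
\mathfrak B_\nu=\{x\in X^0:m_x\geq2\}.
$$
We will see that $\mathfrak B_\nu$ is complex-analytic. To each irreducible component $Y$ of codimension $c$ we attach a multiplicity $e_Y$ (Definition~\ref{eY}), which satisfies $e_Y\geq\min_{x\in Y}(m_x-1)^c\geq1$.

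\begin{theorem}\label{main}
Let $H$ be a very ample divisor on $X$ and $L=K_X+D+(2n+1)H$. Let $\nu$ be a non-flat admissible normal function on $X^0$, of any negative weight, any rank and level $\ell$. Then $\mathfrak B_\nu$ is Zariski closed in $X^0$, and for $1\le c\le n$,
$$
\sum_Y e_Y\deg_H\overline Y\ \le\ \big(16(n+1)^3(\ell^4+1)\big)^c\;L^c\cdot H^{n-c},
$$
where $Y$ runs over the irreducible components of $\mathfrak B_\nu$ of codimension $c$.
\end{theorem}

To our knowledge this estimate is new already for elliptic schemes, where it has the following consequence.

\begin{corollary}\label{elliptic}
Let $\sigma$ be a non-torsion section of a non-isotrivial elliptic scheme over $X^0$. The union over all $N\geq1$ of the singular loci of the subschemes $\{N\sigma=0\}\subset X^0$ is Zariski closed, and its components of codimension $c$ have total degree at most $(32(n+1)^3)^cL^c\cdot H^{n-c}$. The Milnor numbers at its isolated points add up to at most $(32(n+1)^3)^nL^n$.
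\end{corollary}

The order of growth in Theorem~\ref{main} is correct in every codimension. Indeed, let $B$ be a double cover of an elliptic curve, let $X=B^c\times\mathbb P^{n-c}$, and let $\nu$ be the sum of the $c$ covering maps. Take $H$ of degree $2g+1$ on each factor $B$ and of degree $1$ on $\mathbb P^{n-c}$. Then the left hand side is $(2g-2)^c$ and the right hand side is $O(g^c)$. We do not claim that the numerical constant is optimal. On curves and in weight $-1$, the best coefficient of $\chi$ depending only on $k$ lies between $\frac{k+1}2$ and $\frac{k^2+1}2$, and we have not determined it for $k\geq2$.

\vs
In~\cite{UU2} and~\cite{MN} the verticality is a section of a line bundle, so that the number of its zeros is a topological invariant. In higher rank we compute instead the curvature of the line spanned by $\eta$. This line is not holomorphic, which produces a positive term, but by the first order equation that term is absorbed by the negative part of the curvature of the Hodge bundles. For $n>1$, restricting $\nu$ to curves gives bounds in terms of their genera, whereas Theorem~\ref{main} requires a bound linear in their degrees. We obtain one by restricting the whole tensor $\eta$ to the curve, and by measuring it with a metric on $\Omega^1_{X^0}$ built from a Schatten norm of $\theta+\theta^*$.

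The article is organized as follows. In Section~\ref{betti section} we construct the Betti map and establish the local properties of the verticality. In Section~\ref{curve section} we prove a counting lemma, deduce Theorem~\ref{formula} and Corollary~\ref{estimates}, and give the extremal examples. Theorem~\ref{main} and Corollary~\ref{elliptic} are proven in Section~\ref{higher section}.

\section{Betti map and verticality of a normal function}\label{betti section}

\subsection{The Hodge bundles}

Let $\mathcal V$ be the flat complex vector bundle associated to $\mathbb V$, with connection $d=\partial+\bar\partial$. We identify $E^p=F^p/F^{p+1}$ with $F^p\cap\overline{F^{w-p}}$. Then $\mathcal V=\bigoplus E^p$ is an orthogonal decomposition for the Hodge metric, and conjugation maps $E^p$ isometrically onto $E^{w-p}$. We write $u^p$ for the component of $u$ in $E^p$.

We recall from~\cite{Sc} that $d=\nabla+\theta+\theta^*$, where $\theta:E^p\to E^{p-1}\otimes\Omega^1$ is holomorphic. For tangent vectors $v,v'$ of type $(1,0)$ the operators $\theta_v$ and $\theta_{v'}$ commute, and $\overline{\theta_vu}=\theta_v^*\bar u$. On a curve with coordinate $z$, the flatness of $d$ gives
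\begin{equation}\label{curvature}
R:=\nabla_z\nabla_{\bar z}-\nabla_{\bar z}\nabla_z=\theta_z^*\theta_z-\theta_z\theta_z^* .
\end{equation}
Summing the traces over the graded pieces of $F^p$, we get
\begin{equation}\label{chern}
c_1(F^p)=\tr(\theta_z^*\theta_z|_{E^p})\,\frac i{2\pi}dz\wedge d\bar z .
\end{equation}
Since $\theta_z|_{E^w}$ is conjugate to the adjoint of $\theta_z|_{E^1}$, we have $c_1(F^w)=c_1(F^1)$.

The norm of a linear map will always be its operator norm. The following sharp Schwarz lemma can be found in Hu-L\"u-Zuo (\cite{HLZ}, Lemma 4.1 therein). We include the short proof.

\begin{lemma}\label{schwarz}
Consider a polarized variation on the unit disk with Hodge bundles $E^{p_0},\dots,E^{p_0+\ell}$. Then for $0\le j\le\ell$,
$$
\|\theta_z|_{E^{p_0+j}}\|^2\le\frac{j(\ell+1-j)}{(1-|z|^2)^2}.
$$
\end{lemma}
\begin{proof}
By exhaustion we may assume that the variation extends beyond the closed disk. Let $a_j$ be the maximum of $(1-|z|^2)^2\|\theta_z|_{E^{p_0+j}}\|^2$, so that $a_0=a_{\ell+1}=0$. Suppose $a_j>0$ is attained at $z_0$. At $z_0$ choose unit vectors $u\in E^{p_0+j}$ and $u'$ with $\theta_zu=\lambda u'$ and $\theta_z^*u'=\lambda u$, where $\lambda=\|\theta_z|_{E^{p_0+j}}\|$. Extend $u$ and the linear form $\phi=\langle\cdot,u'\rangle$ to local holomorphic sections whose covariant derivatives vanish at $z_0$. The function
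$$
\log|\phi(\theta_zu)|^2-\log\|u\|^2-\log\|\phi\|^2+2\log(1-|z|^2)
$$
has a local maximum at $z_0$. Hence $\langle Ru,u\rangle-\langle Ru',u'\rangle\le2(1-|z_0|^2)^{-2}$. By Eq.(\ref{curvature}) the left hand side equals $2\lambda^2-\|\theta_z^*u\|^2-\|\theta_zu'\|^2$. Thus $2a_j-a_{j+1}-a_{j-1}\le2$, which is also true if $a_j=0$. The sequence $a_j-j(\ell+1-j)$ is therefore convex. It vanishes at both ends, so it is non-positive.
\end{proof}

In particular $\theta$ is bounded with respect to the Poincar\'e metric on any product of disks and punctured disks.

\subsection{The Betti map and the first order equation}

An \textit{admissible normal function} $\nu$ is an extension $0\to\mathbb V\to\mathbb E\to\mathbb R(0)\to0$ of admissible real variations of mixed Hodge structure. Integral normal functions are included by extension of scalars. Locally, lift $1$ to a flat real section $e_{\mathbb R}$ and to a holomorphic section $e_F$ of $F^0$. Then $u=e_{\mathbb R}-e_F$ is a holomorphic section of $\mathcal V$ with $du\in\Omega^1\otimes F^{-1}$. It is well defined up to sections of $F^0$ and flat real sections.

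Since $\mathcal V=F^0\oplus\overline{F^{w+1}}$, the map
$$
T:\mathcal V\to\mathcal V/F^0\oplus\mathcal V/F^{w+1},\qquad T(a)=(a,\bar a),
$$
is a real-analytic isomorphism of real vector bundles.

\begin{definition}
The \textit{Betti map} of $\nu$ is $\beta=T^{-1}(u,u)$, that is, the unique local section of $\mathcal V$ such that
\begin{equation}\label{beta}
\beta-u\in F^0\qquad\text{and}\qquad\bar\beta-u\in F^{w+1}.
\end{equation}
Using a flat frame, we regard it as a real-analytic map into a fixed vector space.
\end{definition}

As $F^0\subset F^{w+1}$, another choice of $u$ changes $\beta$ by a real constant. Hence $\eta=(\partial\beta,\partial\bar\beta)$ is globally defined. For $w=-1$, $\beta$ is the real lift of $u$ modulo $F^0$, which is the usual Betti map. For $w\le-2$ it is a way of writing the Deligne splitting of $\mathbb E$. For instance, if $\mathbb V=\mathbb R(1)$ and $\nu$ is given by a unit, then $\beta$ is its logarithm.

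Put $V=E^{-1}\oplus E^w$ and $(a_1,a_2)^\dagger=(\bar a_2,\bar a_1)$. In weight $-1$ the first assertion below is well known (see~\cite{Ha}, Section 13 therein), and for abelian schemes the second is the equation of Mok-To~\cite{MT}.

\begin{proposition}\label{pde}
The form $\eta$ takes values in $V$. If $\eta=\sum dz_a\otimes\eta_a$ in local coordinates, then
$$
\nabla_{\bar b}\,\eta_a=\theta_a\eta_b^\dagger .
$$
In particular $\|\nabla_{\bar b}\,\eta_a\|=\|\theta_a^*\eta_b\|$.
\end{proposition}
\begin{proof}
Differentiating Eq.(\ref{beta}) and using Griffiths transversality, we see that $\partial\beta$, $\bar\partial\beta$, $\partial\bar\beta$, $\bar\partial\bar\beta$ take values in $F^{-1}$, $F^0$, $F^w$, $F^{w+1}$ respectively. The first and the last are conjugate, and so are the middle two. Hence they take values in $E^{-1}$, $E^0$, $E^w$, $E^{w+1}$ respectively. Now $\eta_b^\dagger=(\partial_{\bar b}\beta,\partial_{\bar b}\bar\beta)$. The equation is obtained by taking the component in $E^{-1}$ of $\partial_{\bar b}\partial_a\beta=\partial_a\partial_{\bar b}\beta$, and the component in $E^w$ of the same identity for $\bar\beta$.
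\end{proof}

Admissibility will be used only through the next lemma.

\begin{lemma}\label{growth}
Suppose that $D=\{z_1\cdots z_j=0\}$ near a point of $D$, and let $v$ be one of the logarithmic vector fields $z_1\partial_1,\dots,z_j\partial_j,\partial_{j+1},\dots,\partial_n$. Near this point $\|\eta(v)\|$ is bounded by a power of $\big|\log|z_1\cdots z_j|\big|$.
\end{lemma}
\begin{proof}
After extracting roots of $z_1,\dots,z_j$ we may assume that the monodromy is unipotent. By admissibility, the Hodge filtration extends to the canonical extension of $\mathbb E\otimes\mathcal O$ with locally free graded pieces $\mathrm{Gr}_F\mathrm{Gr}^W$~\cite{Ka}. So we can take for $e_F$ a holomorphic section of the canonical extension. In a frame of the latter, the connection has logarithmic poles and the coefficients of $e_{\mathbb R}$ have logarithmic growth on products of sectors. Moreover, sections of the canonical extension of $\mathcal V$ have Hodge norms of logarithmic growth~\cite{CKS}. Hence $\|u\|$ and $\|d_vu\|$ have logarithmic growth on products of sectors. So does $\|\beta\|$, because $\beta=\sum_{p<0}u^p+\sum_{p\le w}\overline{u^p}$. Finally $\theta_v$ is bounded, and Eq.(\ref{beta}) gives
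$$
\eta(v)=\big((d_vu)^{-1}+\theta_v(\beta-u)^0,\ (d_vu)^w+\theta_v(\bar\beta-u)^{w+1}\big).\qedhere
$$
\end{proof}

\subsection{Verticality and Betti multiplicity}

From now on $\nu$ is not flat. Fix $x\in X^0$, and let $\beta_0$ be the flat section with $\beta_0(x)=\beta(x)$. Then
$$
f:=T(\beta-\beta_0)=(u-\beta_0\bmod F^0,\ u-\bar\beta_0\bmod F^{w+1})
$$
is \textit{holomorphic}, and it vanishes at $x$ to order $m_x$. Let $\mathcal I_x\subset\mathcal O_{X,x}$ be the ideal generated by the components of $f$ in a holomorphic frame, together with their first partial derivatives.

If $\nu$ is integral and $N\nu(x)=0$, then $\beta_0$ is rational, and the second entry of $f$ is the image of the first. In this case $f=0$ is a local equation of the subspace $\{N\nu=0\}$, and $m_x$ is the vanishing order of $N\nu$ at $x$.

\begin{proposition}\label{local}
$(1)$ Near $x$, the set $\mathfrak B_\nu$ is the zero set of $\mathcal I_x$, and $\beta$ is constant on it. In particular $\mathfrak B_\nu$ is a proper complex-analytic subset of $X^0$.

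\noindent$(2)$ Let $\varphi:(\mathbb C,0)\to(X,x)$ be a holomorphic germ with $\varphi^*\mathcal I_x=(t^j)$. Then the norm of $\eta(\varphi(t))\in\Omega^1_X\otimes V$ is comparable to $|t|^j$.
\end{proposition}
\begin{proof}
In the chosen frames,
\begin{equation}\label{dbeta}
d\beta=T^{-1}df+(dT^{-1})f .
\end{equation}
Thus the zero set of $\mathcal I_x$ is contained in $\mathfrak B_\nu=\{d\beta=0\}$. The latter set is real-analytic, hence locally connected by piecewise differentiable paths, so that $\beta=\beta_0$ on it near $x$. There we have $f=0$, and then $df=0$ by Eq.(\ref{dbeta}). This proves (1).

For (2), the function $f\circ\varphi$ vanishes at $0$, and its derivative is a combination of the $(\partial_af)\circ\varphi$. Hence the least vanishing order of the $(\partial_af)\circ\varphi$ is $j$, while $f\circ\varphi=O(|t|^{j+1})$. We conclude by Eq.(\ref{dbeta}).
\end{proof}

\begin{definition}\label{eY}
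Let $Y$ be an irreducible component of $\mathfrak B_\nu$ of codimension $c$. We define $e_Y$ to be the least Hilbert-Samuel multiplicity of the ideals $\mathcal I_x\mathcal O_{P,x}$, where $x\in Y$ and $P$ is a germ of a $c$-dimensional submanifold at $x$ with $P\cap\mathfrak B_\nu=\{x\}$.
\end{definition}

Since $\mathcal I_x$ lies in the $(m_x-1)$-th power of the maximal ideal, we have $e_Y\geq\min_{x\in Y}(m_x-1)^c$.

\section{Counting the Betti multiplicity over a curve}\label{curve section}

\subsection{A counting lemma}

Let $C$ be a compact Riemann surface and $C^0$ be the complement of a finite set. Let $M$ be a holomorphic line bundle on $C$, and $W$ be a Hermitian holomorphic vector bundle on $C^0$ with connection $\nabla$ and curvature $R=[\nabla_z,\nabla_{\bar z}]$. Let $s$ be a smooth section of $M\otimes W$ on $C^0$. Near each $b\in C$ we choose a coordinate $z$ centered at $b$ and a holomorphic frame of $M$, and regard $s$ as a section of $W$. Where $s\ne0$, put
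$$
\kappa=\frac{\langle Rs,s\rangle+\|(\nabla_{\bar z}s)^\perp\|^2-\|(\nabla_zs)^\perp\|^2}{\|s\|^2}\,\frac i{2\pi}dz\wedge d\bar z .
$$
This form is independent of the choices.

\begin{lemma}\label{counting}
Suppose that

$(i)$ near each $b\in C^0$, $\|s\|$ is comparable to $|z|^{n_b}$ for an integer $n_b\geq0$;

$(ii)$ near each $b\in C\setminus C^0$, $\|s\|=O(|z|^{-\epsilon})$ for every $\epsilon>0$;

$(iii)$ near each $b\in C$, $\|\nabla_{\bar z}s\|\le o(|z|^{-1})\|s\|$;

$(iv)$ the positive part of $\kappa$ is integrable.

\noindent Then $s$ has finitely many zeros, $\kappa$ is integrable, and for every $b\in C$ the limit
$$
n_b=\lim_{r\to0}\frac{\mu(r)}{\log r},\qquad\text{where}\quad\mu(r)=\frac1{2\pi}\int_0^{2\pi}\log\|s(re^{i\vartheta})\|\,d\vartheta,
$$
exists in $[0,\infty)$. Moreover $\displaystyle\sum_{b\in C}n_b=\deg M+\int_{C^0}\kappa$.
\end{lemma}
\begin{proof}
Write $\nabla_zs=a's+(\nabla_zs)^\perp$ and $\nabla_{\bar z}s=a''s+(\nabla_{\bar z}s)^\perp$. Differentiating once more and pairing with $s$, we get
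$$
\langle Rs,s\rangle=(\partial_za''-\partial_{\bar z}a')\|s\|^2-\|(\nabla_{\bar z}s)^\perp\|^2+\|(\nabla_zs)^\perp\|^2 .
$$
Thus the real form $\alpha=\frac1{2\pi}\im(a'dz+a''d\bar z)$ satisfies $d\alpha=-\kappa$. Since $\partial_z\log\|s\|^2=a'+\overline{a''}$, condition $(iii)$ shows that on the circles free of zeros,
\begin{equation}\label{loop}
I(r):=\int_{|z|=r}\alpha=r\mu'(r)+o(1)\qquad(r\to0).
\end{equation}
By $(i)$, $\mu$ is continuous, and it is smooth outside a discrete set of radii. Integrating Eq.(\ref{loop}), we see that if $I(r)$ has a limit in $[-\infty,\infty)$, then $\mu(r)/\log r$ has the same limit.

Let $b\in C^0$. For small $r<r_0$, Stokes' theorem gives $I(r)=I(r_0)+\int_{r<|z|<r_0}\kappa$. By $(iv)$ this has a limit in $[-\infty,\infty)$, which by $(i)$ is the integer $n_b$. In particular $\kappa$ is integrable near $b$.

Let $b\notin C^0$. Stokes' theorem and the previous case give
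$$
I(r)=I(r_0)+\int_{r<|z|<r_0}\kappa-\sum_{r<|z(b')|<r_0}n_{b'} .
$$
Again there is a limit in $[-\infty,\infty)$, and by $(ii)$ it is non-negative. Hence $\kappa$ is integrable near $b$, and the zeros of $s$ do not accumulate at $b$.

Finally, let $\zeta$ be a non-zero meromorphic section of $M$, and define $\alpha$ globally using $\zeta$ as the frame. Its integrals over small circles around $b$ tend to $n_b-\mathrm{ord}_b\,\zeta$. By Stokes' theorem $\int\kappa=\sum_b(n_b-\mathrm{ord}_b\,\zeta)$.
\end{proof}

Taking $W=M^{-1}$ and $s=1$, we recover a standard fact.

\begin{corollary}\label{degree}
Suppose that $M|_{C^0}$ has a smooth metric with Chern form $\rho\geq0$, and that the norms of local frames of $M$ are bounded away from zero near $C\setminus C^0$. Then $\int_{C^0}\rho\le\deg M$.
\end{corollary}

\subsection{The total Betti multiplicity}\label{total section}

Let $n=1$. We regard $\eta$ as a section of $K_B(S)\otimes V$ over $B^0$.

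\begin{definition}\label{cusp}
For $b\in S$ and a coordinate $z$ centered at $b$, we put
$$
m_b=1+\lim_{r\to0}\frac1{2\pi\log r}\int_0^{2\pi}\log\|\eta(z\,\partial/\partial z)\|(re^{i\vartheta})\,d\vartheta .
$$
\end{definition}

The next proof shows that the limit exists and is non-negative.

\begin{proof}[Proof of Theorem~\ref{formula}]
We apply Lemma~\ref{counting} to $\eta$, with $M=K_B(S)$ and $W=V$. By Proposition~\ref{local}, $(i)$ holds with $n_b=m_b-1$, and $(ii)$ follows from Lemma~\ref{growth}. Proposition~\ref{pde} gives
$$
\|(\nabla_{\bar z}s)^\perp\|^2+\|(\nabla_{\bar z}s)^\parallel\|^2=\|\theta_z^*s\|^2 .
$$
This implies $(iii)$, since $\|\theta_z\|=O(1/|z\log|z||)$ near $S$. On the other hand, $\langle Rs,s\rangle=\|\theta_zs\|^2-\|\theta_z^*s\|^2$ by Eq.(\ref{curvature}). The two terms $\|\theta_z^*s\|^2$ cancel in $\kappa$, and
\begin{equation}\label{kappa}
\kappa=\frac{\|\theta_z s\|^2-\|(\nabla_z s)^\perp\|^2-\|(\nabla_{\bar z}s)^\parallel\|^2}{\|s\|^2}\,\frac i{2\pi}dz\wedge d\bar z
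\ \le\ \|\theta_z|_V\|^2\frac i{2\pi}dz\wedge d\bar z .
\end{equation}
The last form is integrable, so $(iv)$ holds and the theorem follows.
\end{proof}

Suppose $w=-1$ and $E^{-1}$ has rank one. Then $\eta$ lies in the diagonal of $V=E^{-1}\oplus E^{-1}$, which is a parallel line subbundle. Hence $\kappa=c_1(E^{-1})=c_1(F^1)-c_1(F^0)$, and we obtain Eq.(\ref{rank one}). For an elliptic surface with a classifying map, $F^1=0$ and $\deg F^0=\frac d{2\pi}\int\omega$, while $2g-2+|S|=\sum_{b\notin S}(r_b-1)+2\deg F^0$ by the Riemann-Hurwitz formula. This gives Eq.(\ref{MN}).

\vs
\noindent\textbf{Remark.} If a section has contact of order $j\geq1$ with a Betti leaf over a cusp, then our summand $m_b-1$ equals $j$, which is the local intersection number of~\cite{UU2}. Definition 4.5 in the arXiv version of~\cite{MN} gives $j-1$. However, the quotient computed in the proof of Proposition 4.4 there vanishes to order $2j$, up to a logarithm, and we read Eq.(\ref{MN}) with this adjustment.

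\begin{proof}[Proof of the inequalities in Corollary~\ref{estimates}]
The norm $\|\theta_z|_V\|$ is the larger of $\|\theta_z|_{E^{-1}}\|$ and $\|\theta_z|_{E^w}\|$. By Eq.(\ref{chern}) and Eq.(\ref{kappa}), we have $\kappa\le c_1(F^1)$ if $w=-1$, and $\kappa\le c_1(F^1)+c_1(F^{-1})$ in general. This gives the bounds in terms of degrees.

If $\chi\le0$, then $B^0$ is dominated by $\mathbb C$, and Lemma~\ref{schwarz} on large disks gives $\theta=0$. Thus $0\le\sum(m_b-1)\le\chi$, and both numbers vanish. If $\chi>0$, we uniformize $B^0$ by the unit disk. The form $\frac i{2\pi}(1-|z|^2)^{-2}dz\wedge d\bar z$ descends to $B^0$ and has integral $\chi/2$. We now apply Lemma~\ref{schwarz}, in which $j(\ell+1-j)\le(\ell+1)^2/4$. When $w=-1$ we have $p_0=-k$, and only $j=k-1$ occurs, for which $j(\ell+1-j)=k^2-1$.
\end{proof}

\subsection{Extremal normal functions}

To complete the proof of Corollary~\ref{estimates} we use Eichler integrals. Fix $k\geq1$ and a newform $\phi$ of weight $k+1$ with rational coefficients. There are such forms with complex multiplication in every weight (see~\cite{Sch}). Let $B^0$ be the modular curve of a principal congruence subgroup, of level at least $3$ and divisible by that of $\phi$. Let $\mathbb S$ be the $(k-1)$-th symmetric power of the standard variation of weight one on $B^0$. Then $\phi$ defines a holomorphic $1$-form $\omega_\phi$ with values in $F^{k-1}\mathbb S$. By the Eichler-Shimura isomorphism, the classes of $\omega_\phi$ and $\overline{\omega_\phi}$ span the complexification of a polarized rational Hodge structure $\Lambda\subset H^1(B^0,\mathbb S)$ of type $(k,0),(0,k)$. Let $e,\bar e$ be the dual basis, and put $\mathbb V=\mathbb S\otimes\Lambda^\vee$. This variation has weight $-1$ and level $2k-1$, and it admits an integral structure.

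The closed real form $\omega_\phi\otimes e+\overline{\omega_\phi\otimes e}$ represents the identity of $\Lambda$, which is a rational class. A non-zero multiple of it therefore has a real primitive $\beta$ on the upper half plane with integral periods. Since $\omega_\phi\otimes e$ takes values in $E^{-1}$, the section $\beta\bmod F^0$ is holomorphic and horizontal. So it defines an integral normal function $\nu$ with Betti map $\beta$. Near a cusp, $\nu$ is represented by a flat real section plus a multiple of the integral of $\omega_\phi\otimes e$ from the cusp. As $\phi$ is cuspidal, this integral is a single-valued holomorphic section of the canonical extension. Hence the real local system $\mathbb E$ splits near the cusp and its Hodge filtration extends, so that $\nu$ is admissible.

Now $m_b-1=\mathrm{ord}_b\,\phi$ for every $b\in B$, and the valence formula gives $\sum(m_b-1)=\frac{k+1}2\chi$. On the other hand $F^1=F^1\mathbb S\otimes\bar e$ has degree $\frac{k-1}2\chi$. Thus $\sum(m_b-1)=\chi+\deg F^1$, as asserted.

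\section{The case of a base of arbitrary dimension}\label{higher section}

Let $H$ and $L$ be as in Theorem~\ref{main}. By the cone theorem (\cite{KM}, Theorem 3.7 therein), for $0\le\delta<1$ each $(K_X+\delta D)$-negative extremal ray contains a curve on which $K_X+\delta D$ has degree at least $-2n$. Hence $K_X+2nH$ and $K_X+D+2nH$ are nef. In particular, $L-D$ and $L-H$ are nef and $L$ is ample.

By a \textit{curve} we will mean a non-constant holomorphic map $\varphi:C\to X$ from a compact Riemann surface, with image not contained in $D$. We put $C^0=\varphi^{-1}(X^0)$ and $L\cdot C=\deg\varphi^*L$. For a local coordinate $t$ on $C$ we write $\dot\varphi=d\varphi/dt$.

\subsection{A Finsler metric defined by the Higgs field}

The usual Hodge metric $\tr(\theta_v^*\theta_v)$ on $T(X^0)$ grows with the rank of $\mathbb V$, and we replace it as follows. Fix an even integer $q\geq2$ such that $(\mathrm{rank}\,\mathbb V)^{1/q}\le2$. For $v\in T(X^0)$ put
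$$
A_v=\theta_v+\theta_v^*,\qquad G(v)=\tr(A_v^q).
$$
Let $J$ act on $E^p$ by the scalar $p-p_1$, where the constant $p_1$ is chosen so that $\|J\|=\ell/2$. Then $[J,\theta_v]=-\theta_v$, so $A_{e^{i\vartheta}v}$ is unitarily conjugate to $A_v$. It follows that $G^{1/q}$ is a complex seminorm on each tangent space. From $2\theta_v=A_v-iA_{iv}$ we get
\begin{equation}\label{compare}
\|\theta_v\|\le\|A_v\|\le G(v)^{1/q}\le4\|\theta_v\| .
\end{equation}
Take an orthonormal basis of eigenvectors of $A_v$, with eigenvalues $\lambda_i$. For a second tangent vector $v'$ at the same point put
$$
Q(v,v')=\tr\big(A_v^{q-1}[\theta_{v'},[\theta_{v'}^*,A_v]]\big)=\sum_{i,j}(\lambda_i^{q-1}-\lambda_j^{q-1})(\lambda_i-\lambda_j)|(\theta_{v'})_{ij}|^2\geq0 .
$$
This expression is unchanged if $\theta_{v'}$ and $\theta_{v'}^*$ are interchanged.

\begin{lemma}\label{finsler}
$(1)$ Let $t\mapsto(x(t),v(t))$ be a holomorphic disk in $T(X^0)$. Where $G(v)>0$,
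$$
\partial_t\partial_{\bar t}\log G(v)\geq q\,Q(v,\dot x)/G(v).
$$
In particular, $\log G$ is plurisubharmonic or identically $-\infty$.

\noindent$(2)$ For every $v$ we have $G(v)^{1+2/q}\le4\ell^4Q(v,v)$.
\end{lemma}
\begin{proof}
(1) Replacing $v$ by $e^{at}v$ for a suitable constant $a$, we may assume that $\partial_tG=0$ at the point considered. The endomorphism $\theta_v$ is holomorphic and commutes with $\theta_{\dot x}$. By Eq.(\ref{curvature}) and the Jacobi identity, $\nabla_{\bar t}\nabla_t\theta_v=-[R,\theta_v]=[\theta_{\dot x},[\theta_{\dot x}^*,\theta_v]]$. Adding the adjoint equation, we obtain
$$
(\nabla_t\nabla_{\bar t}+\nabla_{\bar t}\nabla_t)A_v=[\theta_{\dot x},[\theta_{\dot x}^*,A_v]]+[\theta_{\dot x}^*,[\theta_{\dot x},A_v]].
$$
The function $A\mapsto\tr(A^q)$ is convex on Hermitian matrices. Therefore
$$
2\partial_t\partial_{\bar t}G\geq q\,\tr\big(A_v^{q-1}(\nabla_t\nabla_{\bar t}+\nabla_{\bar t}\nabla_t)A_v\big)=2q\,Q(v,\dot x).
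$$

(2) In the same basis, let
$$
\Sigma_a=\sum_{i,j}|\lambda_i^{q-1}-\lambda_j^{q-1}|\,|\lambda_i-\lambda_j|^a\,|J_{ij}|^2 .
$$
The identity $A_v=[J,[J,A_v]]$ gives $\Sigma_1=G(v)$. The identity $2\theta_v=A_v-[J,A_v]$ gives $\Sigma_3=4Q(v,v)$. By the choice of $q$,
$$
\Sigma_0\le2\|J\|^2\sum_i|\lambda_i|^{q-1}\le\ell^2G(v)^{1-1/q}.
$$
The assertion now follows from H\"older's inequality $\Sigma_1^3\le\Sigma_0^2\Sigma_3$.
\end{proof}

The next proof follows the pattern of Yau's Schwarz lemma~\cite{Ya}.

\begin{proposition}\label{area}
For every curve $\varphi:C\to X$,
$$
\int_{C^0}G(\dot\varphi)^{2/q}\,\frac i{2\pi}dt\wedge d\bar t\le2\ell^4\,L\cdot C .
$$
\end{proposition}
\begin{proof}
We may assume $G\not\equiv0$. Let $D'$ be the sum of $D$ and a general member of $|(2n+1)H|$. Then $D'$ has simple normal crossings and does not contain $\varphi(C)$, and $K_X+D'=L$ is ample. By Kobayashi~\cite{Ko}, $X\setminus D'$ carries a K\"ahler metric $\gamma$ with $\partial_a\partial_{\bar b}\log\det\gamma=\gamma_{a\bar b}$, which near each point of $D'$ is comparable to the Poincar\'e metric of a product of disks and punctured disks. We claim that
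\begin{equation}\label{KE}
G(v)^{2/q}\le2\ell^4|v|_\gamma^2 .
\end{equation}

Let $s'$ be the canonical section of $\mathcal O(D')$, with a smooth metric such that $|s'|\le1$. By Lemma~\ref{schwarz} and Eq.(\ref{compare}), the ratio $G(v)^{2/q}/|v|^2_\gamma$ is bounded. Hence for $\epsilon>0$ the function
$$
\Psi_\epsilon=|s'|^{2\epsilon}\,G(v)^{2/q}/|v|_\gamma^2
$$
attains a positive maximum on $\mathbb PT(X\setminus D')$. Choose normal coordinates for $\gamma$ in which this happens at $z=0$, $v=\partial_1$. At $z=0$ the K\"ahler condition gives
$$
\sum_a\partial_a\partial_{\bar a}\log\gamma_{1\bar1}=\partial_1\partial_{\bar1}\log\det\gamma=1 .
$$
Also, the $\gamma$-Laplacian of $\log|s'|^2$ is bounded on $X\setminus D'$. We apply $\sum\partial_a\partial_{\bar a}$ to $\log\Psi_\epsilon(z,\partial_1)$. By Lemma~\ref{finsler}, at $z=0$,
$$
1+O(\epsilon)\geq\frac2{G(\partial_1)}\sum_aQ(\partial_1,\partial_a)\geq\frac{2Q(\partial_1,\partial_1)}{G(\partial_1)}\geq\frac{G(\partial_1)^{2/q}}{2\ell^4}\geq\frac{\max\Psi_\epsilon}{2\ell^4}.
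$$
Letting $\epsilon\to0$ proves Eq.(\ref{KE}).

The form $\frac i{2\pi}\sum\gamma_{a\bar b}dz_a\wedge d\bar z_b$ is the Chern form of the metric induced by $\gamma$ on $K_X+D'$, for which local frames have norms bounded away from zero. By Corollary~\ref{degree} its integral over $C$ is at most $L\cdot C$.
\end{proof}

\subsection{A Hermitian metric on the cotangent bundle}

Lemma~\ref{counting} requires a Hermitian metric. We produce one by averaging, as in Berndtsson~\cite{Be}. Let $\omega_H$ be the Fubini-Study form on $X$ in the class of $H$. In affine coordinates, $\omega_H=\frac i{2\pi}\partial\bar\partial\psi$ with $\psi=\log(1+|z|^2)$, and we put $|v|_H^2=\sum\psi_{a\bar b}v_a\bar v_b$. Define
$$
\Phi(v)=\big(G(v)+|v|_H^q\big)^{1/q}.
$$
This is a norm on each tangent space, and it is smooth outside the zero section. Since $e^{2\psi}|v|_H^2=|v|^2+|z\wedge v|^2$, Lemma~\ref{finsler} shows that $\log(e^\psi\Phi)$ is plurisubharmonic.

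\begin{proposition}\label{hermitian}
There are a smooth Hermitian metric $h$ on $T(X^0)$ and a $(1,1)$-form $\rho\geq0$ on $X^0$ such that

$(1)$ $\Phi(v)^2\le|v|_h^2\le8(n+1)^2\Phi(v)^2$;

$(2)$ the curvature $\Theta$ of $(\Omega^1_{X^0},h)$ satisfies $\frac i{2\pi}\Theta\le\rho\otimes\mathrm{id}$ in the sense of Griffiths;

$(3)$ $\int_{C^0}\varphi^*\rho\le(n+1)L\cdot C$ for every curve $\varphi:C\to X$.
\end{proposition}
\begin{proof}
Let $U_x=\{v\in T_x(X):\Phi(v)\le1\}$, and let $dv$ be the Lebesgue measure given by local coordinates. We define metrics $\tau$ on $K_{X^0}$ and $h$ on $\Omega^1_{X^0}$ by
$$
|dz_1\wedge\dots\wedge dz_n|_\tau^2=\int_{U_x}dv,\qquad|\xi|_h^2=\int_{U_x}|\xi(v)|^2dv\Big/\int_{U_x}dv .
$$
Suppose that $\max_{U_x}|\xi|=\xi(v_0)=1$ with $v_0\in U_x$, and let $\delta=1/(n+1)$. The set $U_x$ contains $\delta v_0+(1-\delta)U_x$, on which $\xi$ has mean value $\delta$. Thus
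$$
1\geq|\xi|_h^2\geq(1-\delta)^{2n}\delta^2\geq\frac1{8(n+1)^2},
$$
and (1) follows by duality.

Berndtsson's theorem (\cite{Be}, Theorem 1.2 therein) states that for a proper holomorphic submersion with K\"ahler total space and a line bundle $\mathcal L$ with a smooth semi-positive metric, the $L^2$-metric on the direct image of $K_{\rm rel}\otimes\mathcal L$ is Nakano semi-positive. We apply it over a coordinate ball to the bundle $\mathbb PT(X^0)$ of tangent lines, with $\mathcal L=\mathcal O(n)$ and $\mathcal L=\mathcal O(n+1)$ metrized by $e^\psi\Phi$. The direct images are $K_X$ and $\Omega_X^1\otimes K_X$. By integration in polar coordinates, the $L^2$-metrics are constant multiples of $e^{-2n\psi}\tau$ and $e^{-(2n+2)\psi}h\otimes\tau$. With $\rho_0=c_1(K_X,\tau)+(2n+2)\omega_H$ we therefore have
$$
\rho_0\geq0\qquad\text{and}\qquad\tfrac i{2\pi}\Theta+\rho_0\otimes\mathrm{id}\geq0 .
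$$
A semi-positive Hermitian endomorphism is bounded by its trace. Hence (2) holds with $\rho=c_1(K_X,\det h)+n\rho_0\geq0$.

The form $\rho$ is the Chern form of the metric over $X^0$ induced by $\det h$, $\tau^n$ and the Fubini-Study metric on
$$
(n+1)(K_X+D+2nH)=(n+1)(L-H).
$$
By Lemma~\ref{schwarz}, $\Phi$ is bounded on the logarithmic vector fields near $D$. So $U_x$ contains a ball of fixed radius with respect to a logarithmic frame. By (1), local frames of $K_X+D$ then have norms bounded away from zero, both for $\tau$ and for $\det h$. Now (3) follows from Corollary~\ref{degree}.
\end{proof}

\subsection{The degree of the locus of higher Betti multiplicity}

Put $a_0=16(n+1)^3(\ell^4+1)$.

\begin{proposition}\label{curve}
For every curve $\varphi:C\to X$ with $\varphi(C^0)\not\subset\mathfrak B_\nu$,
$$
\sum_{b\in C^0}\mathrm{ord}_b\,\varphi^*\mathcal I_{\varphi(b)}\le a_0\,L\cdot C .
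$$
\end{proposition}
\begin{proof}
Let $W=\varphi^*(\Omega^1_{X^0}\otimes V)$, with the metric given by $h$ and the Hodge metric. Let $M=\varphi^*\mathcal O(D)$ and $s=(s_D\otimes\eta)\circ\varphi$, where $s_D$ is the canonical section of $\mathcal O(D)$. We check the hypotheses of Lemma~\ref{counting}.

Condition $(i)$ holds by Proposition~\ref{local}, with $n_b=\mathrm{ord}_b\,\varphi^*\mathcal I_{\varphi(b)}$. Since $|v|_h\geq|v|_H$, the forms $dz_a$ have bounded $h$-norms near $D$, and $(ii)$ follows from Lemma~\ref{growth}. By Eq.(\ref{compare}) we have $\|\theta_v\|\le|v|_h$. Using Proposition~\ref{pde} in coordinates which are $h$-orthonormal at the given point, we get
$$
\|\nabla_{\bar t}s\|^2=|s_D|^2\sum_a\|\theta_a^*\eta(\dot\varphi)\|^2\le n\,|\dot\varphi|_h^2\,\|s\|^2 .
$$
Near a point of $C\setminus C^0$, Lemma~\ref{schwarz} and Proposition~\ref{hermitian}(1) give $|\dot\varphi|_h=O(1/|t\log|t||)$. This proves $(iii)$. By Eq.(\ref{curvature}) the curvature of $\varphi^*V$ is at most $|\dot\varphi|_h^2$. Hence
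\begin{align*}
\kappa&\le\varphi^*\rho+(n+1)|\dot\varphi|_h^2\,\frac i{2\pi}dt\wedge d\bar t\\
&\le\varphi^*\rho+8(n+1)^3\big(G(\dot\varphi)^{2/q}+|\dot\varphi|_H^2\big)\frac i{2\pi}dt\wedge d\bar t .
\end{align*}
By Propositions~\ref{area} and~\ref{hermitian} the last form is integrable, which proves $(iv)$. Since $n_b\geq0$ at the remaining points of $C$, Lemma~\ref{counting} yields
$$
\sum_{b\in C^0}n_b\le\Big(D+(n+1)L+8(n+1)^3(2\ell^4L+H)\Big)\cdot C .
$$
As $L-D$ and $L-H$ are nef and $n+2\le8(n+1)^3$, this is at most $a_0L\cdot C$.
\end{proof}

It remains to pass from curves to degrees. We use the argument familiar from the theory of Seshadri constants (see~\cite{La}, Chapter 5 therein).

\begin{proof}[Proof of Theorem~\ref{main}]
Embed $X$ in a projective space by $H$. Let $Z$ be the union of the components of $\mathfrak B_\nu$ of codimension $c$, of which there are at most countably many. By the theorems of Bertini and Sard, almost every linear subspace $\Pi$ of codimension $n-c$ has the following properties. The variety $P=X\cap\Pi$ is smooth of dimension $c$, and each point of $Z\cap\Pi$ lies on only one component of $\mathfrak B_\nu$ and is isolated in $P\cap\mathfrak B_\nu$.

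Fix such a $\Pi$ and finitely many points $x_1,\dots,x_r\in Z\cap\Pi$. Let $\mathcal J\subset\mathcal O_P$ be the ideal sheaf of finite colength which equals $\mathcal I_{x_i}\mathcal O_{P,x_i}$ at $x_i$ and is trivial elsewhere. Let $\pi:\tilde P\to P$ be its blow-up, with exceptional Cartier divisor $E$.

We claim that $a_0\pi^*L-E$ is nef. It is positive on the curves contracted by $\pi$, because $-E$ is $\pi$-ample. It is also positive on the curves disjoint from $E$. Any other irreducible curve maps onto a curve in $P$ through some $x_i$. This image is not contained in $D$, nor is its part in $X^0$ contained in $\mathfrak B_\nu$, since $x_i$ is isolated in $P\cap\mathfrak B_\nu$. For its normalization $\varphi:C\to P$, Proposition~\ref{curve} gives
$$
E\cdot C=\sum_b\mathrm{ord}_b\,\varphi^*\mathcal J\le a_0L\cdot C .
$$
This proves the claim. Denoting by $e(\mathcal J_{x_i})$ the Hilbert-Samuel multiplicities, we deduce that
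$$
0\le(a_0\pi^*L-E)^c=a_0^c\,L^c\cdot H^{n-c}-\sum_ie(\mathcal J_{x_i}).
$$
The finite set of points was arbitrary. Hence, for almost every $\Pi$,
$$
\sum_Ye_Y\,|Y\cap\Pi|\le a_0^c\,L^c\cdot H^{n-c}.
$$
Averaging over $\Pi$ by Crofton's formula, we obtain $\sum_Ye_Y\int_Y\omega_H^{n-c}\le a_0^c\,L^c\cdot H^{n-c}$. In particular $Z$ has finite volume. By Bishop's theorem~\cite{Bi}, a pure-dimensional analytic subset of $X\setminus D$ of finite volume has analytic closure in $X$. So $\overline Z$ is algebraic by Chow's theorem, and $\int_Y\omega_H^{n-c}=\deg_H\overline Y$. The proof is complete.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{elliptic}]
The section $\sigma$ defines an admissible normal function $\nu$ with $w=-1$ and $\ell=1$, which is not flat by Manin's theorem (cf.~\cite{MN}, Proposition 3.2 therein). If $N\sigma(x)=0$, then $\{N\sigma=0\}$ is defined near $x$ by a single function $f$, and $\mathcal I_x=(f,\partial_1f,\dots,\partial_nf)$. By Proposition~\ref{local}, its singular locus coincides with $\mathfrak B_\nu$ near $x$. As $\beta$ is locally constant on $\mathfrak B_\nu$, the union in the statement consists of those connected components of $\mathfrak B_\nu$ on which $\beta$ is rational. At an isolated point $x$, the function $f$ is integral over its Jacobian ideal, so that $e_{\{x\}}$ is the Milnor number of $f$. The corollary now follows from Theorem~\ref{main}.
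\end{proof}

\end{document}
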